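# Optimal series expansions for interference: how much do n product densities determine?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganti, Baccelli and Andrews expanded the Palm mean $\mathbb E F(I)$ of a function of the interference in the product densities of the transmitter process. Their expansion to order $n$ requires $n+1$ bounded derivatives of $F$. For path-loss exponent $\alpha$ in dimension $d$ and bounded product densities, we show that any smoothness above $(n+1)d/\alpha$ suffices, and that this threshold is sharp. The full series can diverge at every density, and does so for log-normal shadowing. We give a modified expansion that uses the same product densities, converges at every density, and has error $O(n^{-\beta\alpha/d})$ for $F$ of smoothness $\beta$. Finally, we prove that no method based on these product densities has a better worst-case rate.

## 1. Setting and previous results

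Let $\Phi$ be a simple stationary point process on $\mathbb R^d$ with intensity $\eta$ and product densities $\rho^{(k)}$. Its points carry i.i.d. fading marks $h_x\ge0$, independent of the locations. Unless stated otherwise, $\mathbb E$ is the reduced Palm expectation at the origin $o$, including the marks. The reduced Palm process has product densities
$$p_k(x_1,\dots,x_k)=\eta^{-1}\rho^{(k+1)}(o,x_1,\dots,x_k).$$

Fix a receiver $y$ and a path loss $\ell\ge0$ that is a nonincreasing function of $|x|>0$. The interference is
$$I=\sum_{x\in\Phi}\gamma_x,\qquad \gamma_x=h_x\ell(x-y).$$
We assume throughout that
$$m(\Omega):=\int_{\mathbb R^d}\mathbb E\min\{2,\Omega h\ell(x)\}\,dx<\infty\qquad(\Omega>0).$$
This holds if $\mathbb Eh<\infty$ and $\ell$ is integrable at infinity. Rates are stated under the condition

**(P)** $\ell(x)\le|x|^{-\alpha}$ with $\alpha>d$, and $0<\mathbb Eh^\delta<\infty$, where $\delta=d/\alpha$.

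If $v_d$ is the volume of the unit ball, direct integration under (P) gives
$$m(\Omega)\le c_*\Omega^\delta,\qquad c_*=\frac{2^{1-\delta}v_d\,\mathbb Eh^\delta}{1-\delta}.\tag{1}$$

Write $\Delta_\gamma F(t)=F(t+\gamma)-F(t)$ and $\Delta_S=\prod_{x\in S}\Delta_{\gamma_x}$, and let $\|\cdot\|$ be the supremum norm. The terms of the factorial moment expansion (FME) are $T_0(F)=F(0)$ and
$$T_k(F)=\mathbb E\sum_{S\subset\Phi,\ |S|=k}\Delta_SF(0)
=\frac1{k!}\int\mathbb E_h\big[\Delta_{\gamma_{x_1}}\cdots\Delta_{\gamma_{x_k}}F(0)\big]\,p_k(x)\,dx.$$
The remainder is $R_n(F)=\mathbb EF(I)-\sum_{k\le n}T_k(F)$. We take $F$ to be defined on $\mathbb R$. A function given on $[0,\infty)$ may be extended in any way, since this changes neither $\mathbb EF(I)$ nor $T_k(F)$.

**Previous results.** The FME is due to Błaszczyszyn [2] and Błaszczyszyn, Merzbach and Schmidt [3]. Ganti, Baccelli and Andrews [1] developed it for interference in the plane. If $F$ has bounded derivatives up to order $n+1$ and the relevant integrals are finite, they prove
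$$|R_n(F)|\le\frac{\max_{j\le n+1}2^{n+1-j}\|F^{(j)}\|}{(n+1)!}\int\prod_{i=1}^{n+1}\min\{1,\mathbb E[h]\ell(x_i-y)\}\,p_{n+1}(x)\,dx.\tag{2}$$
To my knowledge, (2) is still the best truncation bound of all orders for general interference functionals.

Ganti, Andrews and Haenggi [4] obtain leading-order low-density asymptotics for analytic $F$. Recent treatments of the FME for general functionals, [5, Appendix A.5] and [6, Theorem 6.1], give sufficient conditions for the unmodified series. No such condition can cover the example in Proposition 2 below.

It is classical that, under exponential moments, all the product densities together determine the process; see [7, Proposition 3.1]. I know of no earlier result giving the optimal accuracy with which finitely many of them determine $\mathbb EF(I)$.

## 2. New results

Fix a real even Schwartz function $V$ whose Fourier transform equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. For bounded Borel $F$, put
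$$F_\Omega=F*\big(\Omega V(\Omega\,\cdot)\big),\qquad D_\Omega F=F_{2\Omega}-F_\Omega.$$
The spectrum (Fourier support) of $F_\Omega$ lies in $[-\Omega,\Omega]$. That of $D_\Omega F$ lies in $\{\Omega/2\le|\xi|\le2\Omega\}$.

For $\beta>0$, the Hölder–Zygmund space $\mathcal C^\beta$ consists of the continuous $F$ with
$$\|F\|_\beta:=\|F\|+\sup_{\Omega\ge1}\Omega^\beta\|D_\Omega F\|<\infty.$$
For noninteger $\beta$ this is the usual Hölder space. For integer $\beta$ it contains the functions with bounded derivatives up to order $\beta$, and $\mathcal C^1$ contains the bounded Lipschitz functions. Since $F_\Omega\to F$ at continuity points, telescoping gives
$$\|F-F_\Omega\|\le\frac{\|F\|_\beta\,\Omega^{-\beta}}{1-2^{-\beta}}\qquad(\Omega\ge1).\tag{3}$$

### The original expansion

**Theorem 1 (sharp smoothness).** Assume (P), and suppose $p_k\le b_k<\infty$ for $k\le n+1$. Let $F\in\mathcal C^\beta$ with $\beta>(n+1)\delta$. Then $T_1(F),\dots,T_n(F)$ converge absolutely, and
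$$|R_n(F)|\le\frac{(1+\|V\|_{L^1})\|F\|_\beta}{1-2^{(n+1)\delta-\beta}}\cdot\frac{b_{n+1}(2c_*)^{n+1}}{(n+1)!}.$$
In particular, $R_n(F)=O(\lambda^{n+1})$ for a Poisson process of intensity $\lambda\to0$. This conclusion can fail when $\beta=(n+1)\delta$.

The Poisson, Matérn and determinantal examples of [1] all have bounded product densities. For $d=2$ and $\alpha=4$, Theorem 1 needs just over half as many derivatives as (2). It also replaces $\mathbb Eh<\infty$ by $\mathbb E\sqrt h<\infty$.

Even infinite smoothness does not make the series converge, as the log-normal example of [1] shows.

**Proposition 2.** Let $\Phi$ be Poisson with intensity $\lambda$, let $\ell(x)=|x|^{-\alpha}$, and assume (P). Let $F(t)=\mathbb P(Z>t)$ with $Z$ nondegenerate log-normal. Then the sequence $T_k(F)$ is unbounded for every $\lambda>0$.

### A convergent expansion

We use one hypothesis on the process, with constants $\tau,\kappa>0$.

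**(H)** $\mathbb E e^{\tau\Phi(B)}\le e^{\kappa(1+|B|)}$ for every ball $B$ centred at $y$.

It holds, for suitable constants, in each of the following cases.

* Every hard-core process satisfies it, by packing.
* If $p_k\le A\lambda^k$ for all $k$, with $A\ge1$, then $\mathbb Ee^{\tau\Phi(B)}\le Ae^{(e^\tau-1)\lambda|B|}$. This covers Poisson processes, their dependent thinnings, and determinantal processes with Hermitian kernels.
* Poisson cluster processes satisfy it if the cluster size $N$ has $\mathbb E[Ne^{\tau N}]<\infty$. With parent intensity $\lambda$, the stationary log-moment is at most $\lambda\tau\mathbb E[Ne^{\tau N}]|B|$. The Palm version adds one independent size-biased cluster.

Define
$$a=\tfrac14\log(1+\tau),\qquad\theta=1-e^{-1/a},\qquad r=\frac{1-e^{-1-1/a}}{\theta}>1,\qquad\varphi(\zeta)=-a\log(1-\theta\zeta).$$
Let $w_{n,k}$ be the sum of the Taylor coefficients of $\varphi^k$ of degree at most $n$. These weights depend only on $\tau$. They lie in $[0,1]$ because $\varphi$ has nonnegative coefficients and $\varphi(1)=1$. The modified expansion is
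$$\Sigma_{n,\Omega}(F)=\sum_{k=0}^n w_{n,k}\,T_k(F_\Omega).$$
Like the FME of order $n$, it uses only $\rho^{(1)},\dots,\rho^{(n+1)}$.

**Theorem 3 (convergence at every density).** Assume (H). For every bounded Borel $F$, every $n\ge1$ and every $\Omega>0$,
$$|\mathbb EF_\Omega(I)-\Sigma_{n,\Omega}(F)|\le\frac{\|V\|_{L^1}\|F\|}{r-1}\,e^{\kappa(1+m(\Omega)/2)}\,r^{-n}.\tag{4}$$
Choose $\Omega_n\to\infty$ with $\kappa m(\Omega_n)\le n\log r$.

1. If $F$ is almost surely continuous at $I$, then $\Sigma_{n,\Omega_n}(F)\to\mathbb EF(I)$.
2. Under (P), take $\Omega_n=(n\log r/(\kappa c_*))^{\alpha/d}$. Then for every $\beta>0$ and $F\in\mathcal C^\beta$,
$$|\mathbb EF(I)-\Sigma_{n,\Omega_n}(F)|\le C\|F\|_\beta\,n^{-\beta\alpha/d},$$
where $C$ depends only on $\beta,\delta,c_*,\tau,\kappa$ and $V$.

In the divergent example of Proposition 2, the modified expansion therefore converges faster than every power of $n$.

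### Optimality among all methods

Take $h\equiv1$, $\ell(x)=|x|^{-\alpha}$ and $\kappa\ge2\tau$. Define
$$\mathcal E_n(F)=\tfrac12\sup|\mathbb E_\Phi F(I)-\mathbb E_{\Phi'}F(I)|.$$
The supremum is over stationary processes $\Phi,\Phi'$ that satisfy (H) and have the same product densities of orders $1,\dots,n+1$. Any rule that estimates $\mathbb EF(I)$ from those densities, linear or not, has worst-case error at least $\mathcal E_n(F)$.

Call a bounded Borel function $F$ *admissible* if it is continuous almost everywhere and is constant on each of $(-\infty,t_0)$ and $(t_1,\infty)$, where
$$0<t_0\le t_1<|y|^{-\alpha}.$$
For $y=o$, read $|y|^{-\alpha}=\infty$.

**Theorem 4 (converse).** For every admissible $F$ and every $n\ge1$,
$$\sup_{\Omega\ge C_1n^{\alpha/d}}\|D_\Omega F\|\le C_0\,\mathcal E_n(F).$$
Here $C_0$ depends only on $V$, and $C_1$ depends only on $V,d,\alpha,y,\tau,\kappa,t_0,t_1$.

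The bound remains true if $\mathcal E_n$ is restricted to hard-core processes whose hard-core distance and intensity are bounded below by suitable positive constants independent of $n$. If $y=o$, the processes may also be required to be isotropic.

**Corollary 5.**

1. For continuous admissible $F$ and $\beta>0$,
$$\mathcal E_n(F)=O(n^{-\beta\alpha/d})\quad\Longleftrightarrow\quad F\in\mathcal C^\beta.$$
2. For every $\beta>0$ there is $F\in\mathcal C^\beta$ with $\mathcal E_n(F)\asymp n^{-\beta\alpha/d}$. Thus the rate in Theorem 3 is optimal.
3. If $F=\mathbf 1_{(-\infty,t)}$ with $0<t<|y|^{-\alpha}$, then $\mathcal E_n(F)\ge c$ for all $n$, with an absolute constant $c>0$.

Part 3 covers a link without fading whose SINR threshold exceeds $1$ and is below its SNR. No finite number of product densities determines its outage probability to within $c$ uniformly over the class (H).

**Scope.** Theorem 4 is a worst-case statement. Its examples have unfaded interferers and need not be ergodic. I do not claim that the rate is optimal in smaller classes, such as Rayleigh-faded interferers or isotropic processes with $y\ne o$.

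**Borrowed ideas.** Smoothing to a band-limited function before matching moments is the "FT-mollification" of [8, 9]. Re-expanding a series through a conformal map is classical, and I use a logarithmic map as in [10]. The duality between matching marginals and polynomial approximation is standard; see [11]. Lemma 7 is a variant of the spectral sensitivity bound of [12].

We repeatedly use Bernstein's inequality: a bounded function $G$ with spectrum in $[-\Omega,\Omega]$ satisfies $\|G'\|\le\Omega\|G\|$.

## 3. A pathwise estimate

Let $e_k$ denote the $k$-th elementary symmetric function.

**Lemma 6.** Let $G$ be bounded with spectrum in $[-\Omega,\Omega]$. Let $\gamma_i\in[0,\infty)$, put $u_i=\min\{2,\Omega\gamma_i\}$, and suppose $U=\sum_i u_i<\infty$. Set
$$a_k=\sum_{|S|=k}\Delta_SG(0),\qquad g(z)=\sum_{k\ge0}a_kz^k.$$
Then $g$ is entire, $g(1)=G(\sum_i\gamma_i)$, and
$$\sum_{|S|=k}|\Delta_SG(0)|\le\|G\|e_k(u),\tag{5}$$
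$$\Big|g(1)-\sum_{k\le n}a_k\Big|\le\|G\|e_{n+1}(u),\tag{6}$$
$$|g(z)|\le\|G\|\exp\big(U\operatorname{dist}(z,[0,1])\big).\tag{7}$$

*Proof.* The operators $\Delta_i=\Delta_{\gamma_i}$ commute and preserve the space of bounded functions with spectrum in $[-\Omega,\Omega]$. On that space $\|\Delta_i\|\le u_i$, by Bernstein's inequality. This proves (5). Since $e_k(u)\le U^k/k!$, the function $g$ is entire.

Suppose first that there are finitely many indices. Then
$$g(z)=\Big[\prod_i(1+z\Delta_i)G\Big](0),$$
which gives the value of $g(1)$. For $p\in[0,1]$, the operator $1+p\Delta_i$ is a convex combination of translations, so it has norm at most $1$. Hence $\|1+z\Delta_i\|\le1+|z-p|u_i$, which gives (7). Also,
$$\frac{g^{(n+1)}(p)}{(n+1)!}=\sum_{|S|=n+1}\Big[\Delta_S\prod_{i\notin S}(1+p\Delta_i)G\Big](0)$$
has modulus at most $\|G\|e_{n+1}(u)$. Taylor's theorem gives (6).

In general, $U<\infty$ implies $\sum_i\gamma_i<\infty$. Apply the finite case to the first $N$ indices and let $N\to\infty$, using (5) for domination and the continuity of $G$. ∎

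## 4. Proofs of Theorem 1 and Proposition 2

**The bound in Theorem 1.** Let $G$ have spectrum in $[-\Omega,\Omega]$. The definition of $p_k$, the independence of the marks and (1) give
$$\mathbb Ee_k(u)\le\frac{b_k\,m(\Omega)^k}{k!}\le\frac{b_kc_*^k\Omega^{k\delta}}{k!}\qquad(k\le n+1).\tag{8}$$
In particular $U<\infty$ almost surely, so Lemma 6 applies.

The decomposition $F=F_1+\sum_{j\ge0}D_{2^j}F$ converges uniformly. For $k\le n+1$, the sum of $\|G\|\,\mathbb Ee_k(u)$ over its pieces $G$, each with its own bandwidth, is at most
$$\frac{b_kc_*^k}{k!}\Big(\|V\|_{L^1}\|F\|+\|F\|_\beta\sum_{j\ge0}2^{-j\beta}2^{(j+1)k\delta}\Big)
\le\frac{b_k(2c_*)^k}{k!}\cdot\frac{(1+\|V\|_{L^1})\|F\|_\beta}{1-2^{k\delta-\beta}}.$$
By (5), $T_k(F)$ converges absolutely and equals the sum of the $T_k(G)$. Thus $R_n(F)$ is the sum of the $R_n(G)$. Now (6) and the case $k=n+1$ give the stated bound.

**Sharpness.** For a Poisson process of intensity $\lambda$ and $\ell(x)=|x|^{-\alpha}$, the standard formulas are
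$$\mathbb Ee^{-sI}=e^{-c\lambda s^\delta},\qquad T_k(e^{-s\,\cdot})=\frac{(-c\lambda s^\delta)^k}{k!},\qquad c=v_d\Gamma(1-\delta)\mathbb Eh^\delta.\tag{9}$$
The integrand defining this $T_k$ has constant sign.

Let $\beta=(n+1)\delta$. Take a Schwartz function $\chi$ equal to $e^{-t}$ for $t\ge0$, and put
$$F(t)=\beta\int_1^\infty\chi(st)s^{-\beta-1}ds.$$
On $[0,\infty)$ this is a complementary distribution function. We have
$$\|D_\Omega[\chi(s\,\cdot)]\|=\|D_{\Omega/s}\chi\|\le C\min\{1,(s/\Omega)^{\beta+1}\}.$$
Integrating in $s$ gives $\|D_\Omega F\|=O(\Omega^{-\beta})$, so $F\in\mathcal C^\beta$.

For $k\le n$ we have $k\delta<\beta$, so Fubini's theorem applies to $T_k(F)$. For $v\ge0$, Taylor's theorem gives
$$(-1)^{n+1}\Big(e^{-v}-\sum_{k\le n}\frac{(-v)^k}{k!}\Big)\ge\frac{e^{-v}v^{n+1}}{(n+1)!}.$$
Therefore
$$|R_n(F)|\ge\frac{\beta(c\lambda)^{n+1}}{(n+1)!}\int_1^\infty e^{-c\lambda s^\delta}\frac{ds}s.$$
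The right side has order $\lambda^{n+1}\log(1/\lambda)$ as $\lambda\to0$. ∎

**Proof of Proposition 2.** By (9), $I$ is one-sided stable. Integrating the classical series for its density [13, §XVII.6] gives
$$\mathbb P(I<t)=W(c\lambda t^{-\delta}),\qquad W(v)=\sum_{k\ge0}\frac{(-v)^k}{k!\,\Gamma(1-k\delta)}.$$
The function $W$ is entire and is bounded on $[0,\infty)$. Its Taylor remainder after degree $n$ is therefore at most $C_nv^{n+1}$ in modulus for all $v\ge0$. All negative moments of $Z$ are finite, so $\mathbb EF(I)=\mathbb EW(c\lambda Z^{-\delta})$ has the termwise asymptotic expansion as $\lambda\to0$.

On the other hand, $F$ has bounded derivatives of all orders, and $T_k(F)$ is a constant times $\lambda^k$. Theorem 1 and uniqueness of asymptotic expansions give
$$T_k(F)=\frac{(-c\lambda)^k\,\mathbb EZ^{-k\delta}}{k!\,\Gamma(1-k\delta)}.$$
Since $0<\delta<1$, the quantity $|1/\Gamma(1-k\delta)|=\Gamma(k\delta)|\sin\pi k\delta|/\pi$ is bounded away from zero along a subsequence. Also $\mathbb EZ^{-k\delta}\ge e^{c'k^2}$ for some $c'>0$ and all large $k$. Hence $T_k(F)$ is unbounded. ∎

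## 5. Proof of Theorem 3

Put $G=F_\Omega$ and $\varepsilon=2a$, so that $e^{2\varepsilon}-1=\tau$. Let $U=\sum_{x\in\Phi}\min\{2,\Omega\gamma_x\}$.

**Step 1: an exponential moment.** Set $q(x)=\mathbb E_h\min\{1,\Omega h\ell(x-y)/2\}$. Convexity gives $e^{\varepsilon u}\le1+\tau u/2$ for $u\in[0,2]$. Averaging over the marks yields
$$\mathbb Ee^{\varepsilon U}\le\mathbb E\exp\Big(\tau\sum_{x\in\Phi}q(x)\Big).$$

For $0<v<1$, the set $B_v=\{q>v\}$ is, up to a null set, a possibly empty ball centred at $y$. Moreover,
$$\sum_{x\in\Phi}q(x)=\int_0^1\Phi(B_v)\,dv,\qquad\int_0^1|B_v|\,dv=\frac{m(\Omega)}2.$$
By Jensen's inequality and (H),
$$\mathbb E\exp\int_0^1\big[\tau\Phi(B_v)-\kappa(1+|B_v|)\big]dv\le\int_0^1\mathbb Ee^{\tau\Phi(B_v)-\kappa(1+|B_v|)}dv\le1.$$
Consequently
$$\mathbb Ee^{\varepsilon U}\le K:=e^{\kappa(1+m(\Omega)/2)}.\tag{10}$$

**Step 2: analytic continuation.** Let $g$ be the random function of Lemma 6, and put $H(z)=\mathbb Eg(z)$. By (7) and (10), $H$ is analytic and bounded by $K\|G\|$ on
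$$\mathcal N=\{z:\operatorname{dist}(z,[0,1])<2a\}.$$
We have $H(1)=\mathbb EG(I)$. By (5) and (10), each $T_k(G)$ converges absolutely and is the $k$-th Taylor coefficient of $H$ at $0$.

For $|\zeta|\le r$, the number $1-\theta\zeta$ has positive real part and modulus between $e^{-1-1/a}$ and $2$. Hence
$$-a\log2\le\operatorname{Re}\varphi(\zeta)\le1+a,\qquad|\operatorname{Im}\varphi(\zeta)|\le\pi a/2.$$
Since $1+\pi^2/4<4$, the map $\varphi$ sends this disc into $\mathcal N$. By Cauchy's estimate, the $j$-th Taylor coefficient of $H\circ\varphi$ has modulus at most $K\|G\|r^{-j}$.

Since $\varphi(1)=1$, these coefficients sum to $\mathbb EG(I)$. Since $\varphi(0)=0$, those with $j\le n$ sum to $\sum_{k\le n}w_{n,k}T_k(G)$. Summing the geometric tail proves (4).

**Step 3: conclusion.** If $\kappa m(\Omega_n)\le n\log r$, the right side of (4) is $O(\|F\|r^{-n/2})$. Part 1 follows by dominated convergence, because $F_\Omega\to F$ boundedly at continuity points. Part 2 follows from (1) and (3). ∎

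**Remark.** If $p_k\le A\lambda^k$ for all $k$, the weights are unnecessary. In that case (6) and (8) give
$$|R_n(F_\Omega)|\le A\|V\|_{L^1}\|F\|\,2^{-n-1}\qquad\text{whenever }\lambda m(\Omega)\le\frac{n+1}{2e}.$$

## 6. Proof of Theorem 4

We build a periodic network controlled by $M\asymp\Omega^\delta$ bits. Each bit changes the interference at a fixed fraction of all receivers by about $1/\Omega$. Product densities of order at most $n+1$ see only polynomials of degree at most $n+1$ in the bits. When $M$ is a large multiple of $n$, such polynomials are too insensitive to single bits.

### 6.1 Two lemmas on the discrete cube

For $f:\{0,1\}^M\to\mathbb R$, let $\operatorname{dist}_N(f)$ be its uniform distance from the polynomials of degree at most $N$. This is a seminorm. Write $|\omega|=\sum_j\omega_j$.

Call a nonempty set $Q\subset\{0,1\}^M$ *rich* if it lies in two consecutive levels of $|\omega|$ and spans at least $M|Q|/8$ edges of the cube. Write $Q^-$ and $Q^+$ for its lower and upper levels.

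**Lemma 7.** If $Q$ is rich, the average of $f(\omega^+)-f(\omega^-)$ over its edges, where $\omega^\pm\in Q^\pm$, has modulus at most
$$2\operatorname{dist}_N(f)+\frac{8N}M\big(\|f\|+\operatorname{dist}_N(f)\big).$$

*Proof.* Let $P$ be a best approximation to $f$ of degree at most $N$, viewed as a multiplication operator on $\ell^2(\{0,1\}^M)$. Let $\mathsf A$ be the adjacency matrix of the cube.

The Walsh character indexed by $S\subset\{1,\dots,M\}$ is an eigenvector of $\mathsf A$ with eigenvalue $M-2|S|$. In the Walsh basis, the $(S,S')$ entry of $P$ vanishes unless $|S\triangle S'|\le N$. Therefore
$$t\longmapsto\big\langle\mathbf 1_{Q^-},\,e^{it\mathsf A}Pe^{-it\mathsf A}\mathbf 1_{Q^+}\big\rangle$$
is a trigonometric polynomial of degree at most $2N$. Its modulus is at most $\|P\|\sqrt{|Q^-||Q^+|}\le\|P\||Q|/2$.

Bernstein's inequality at $t=0$ gives
$$\Big|\sum_{\text{edges of }Q}\big(P(\omega^+)-P(\omega^-)\big)\Big|\le N\|P\||Q|.$$
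Divide by the number of edges and replace $P$ by $f$. ∎

**Lemma 8.** Let $\vartheta_1,\vartheta_2,\dots$ be functions from a set $X$ to $[-1,1]$. For $j\le M$, let $g_j=\sum_{k\ge1}c_{jk}\vartheta_k$ with real coefficients $|c_{jk}|\le\varepsilon_0/(4k^4)$. Then there is a rich set $Q$ such that
$$\Big|\sum_j(\omega_j-\omega'_j)g_j(x)\Big|\le2\varepsilon_0\qquad(\omega,\omega'\in Q,\ x\in X).$$

*Proof.* Take independent random variables $\xi_0,\xi_1,\dots$, with $\xi_0$ uniform on $\{0,1\}$ and the others uniform on $[0,1]$. Partition the cube according to the labels
$$\Big\lfloor\frac{|\omega|+\xi_0}2\Big\rfloor,\qquad\Big\lfloor\frac{k^2}{\varepsilon_0}\sum_j\omega_jc_{jk}+\xi_k\Big\rfloor\quad(k\ge1).$$

The ends of a given edge share the first label with probability $1/2$. They differ in the label indexed by $k$ with probability at most $1/(4k^2)$, and these bounds sum to less than $1/2$. So the edge lies inside a cell with probability at least $1/4$.

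The cube has $M2^{M-1}$ edges. Some partition therefore keeps at least $M2^M/8$ of them inside cells, and one of its cells is rich. Within any cell, the sum in the statement is at most $\sum_k\varepsilon_0k^{-2}\le2\varepsilon_0$ in modulus. ∎

### 6.2 Constants

Choose a smooth compactly supported Fourier multiplier equal to $1/(e^{i\xi}-1)$ near $\{1/2\le|\xi|\le2\}$. Let $A_0\ge1$ bound the $L^1$ norm of its kernel. By scaling,
$$\|D_\Omega F\|\le A_0\|\Delta_{1/\Omega}D_\Omega F\|.\tag{11}$$
Put $\varepsilon_0=1/(32A_0)$.

Choose coordinates so that $y=|y|\mathbf e$, where $\mathbf e$ is the first basis vector. A transmitter at $z$ has its receiver at $z+y$. Since $t_1<|y|^{-\alpha}$, we can fix $s>0$ with
$$s^{-\alpha}\ge2t_1,\qquad(|y|+s)^{-\alpha}>t_1.\tag{12}$$
A *dimer at $z$* is the pair $\{z,z+s\mathbf e\}$. By (12), the receiver of either point of a dimer has interference greater than $t_1$, whatever other points are present.

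Let $\psi(u)=u^{-\alpha}+(u+s)^{-\alpha}$. This function is strictly decreasing and $\psi(s)>2t_1$. Define $u_*>s$ by $\psi(u_*)=t_0/4$.

Our configurations will consist of a $\Lambda$-separated set of locations, called *anchors*, with at most three points attached to each anchor, all within distance $\Lambda/5$ of it. Fix $\Lambda\ge10(|y|+u_*+s)$ so large that every such configuration has the following properties.

**(a)** At any anchor, the points attached to other anchors produce total interference at most $t_0/4$.

**(b)** For every point $z$ and every ball $B$ centred at $z+y$, the number of other points in $B$ is at most $(\kappa/\tau)(1+|B|)$.

This is possible. The interference in (a) is $O(\Lambda^{-\alpha})$. The count in (b) is at most $2\le\kappa/\tau$ when the radius is less than $\Lambda/2$, and is $O(|B|/\Lambda^d)$ otherwise.

### 6.3 The control bits

The function $\Psi(u)=\sum_{v\in\mathbb Z^d}|u-v|^{-\alpha}$ is even, and smooth off $\mathbb Z^d$. Given $\Omega$, define the period $L$ by
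$$2\Psi(\mathbf e/2)L^{-\alpha}=1/\Omega.$$
Let $\nu\in(0,1/16]$ be a constant fixed below, and suppose $\nu L\ge\Lambda$. Put
$$X=\{x_1,\dots,x_M\}=\{x\in\Lambda\mathbb Z^d:|x|\le\nu L\},\qquad z_j=x_j+L\mathbf e/2.$$
The anchors are the $x_j$, the $z_j$ and their translates by $L\mathbb Z^d$. They are $\Lambda$-separated.

For $\omega\in\{0,1\}^M$, place dimers at all sites of $z_j+L\mathbb Z^d$ if $\omega_j=1$, and at none of them if $\omega_j=0$. When present, these dimers produce at $x$ the interference
$$L^{-\alpha}\Big[\Psi\Big(\frac{x-z_j}L\Big)+\Psi\Big(\frac{x-z_j-s\mathbf e}L\Big)\Big]=:\frac{1+g_j(x)}\Omega.$$

For $x=\nu L\xi$ with $|\xi|\le2$, both arguments of $\Psi$ are within $4\nu\le1/4$ of $-\mathbf e/2$. Hence $\xi\mapsto g_j(\nu L\xi)$ has $C^{4d}$ norm at most $C(d,\alpha)\nu$ on $\{|\xi|\le2\}$.

Multiply this function by a fixed smooth cutoff that equals $1$ on $\{|\xi|\le1\}$ and is supported in $\{|\xi|<2\}$. Expand the product in a real Fourier series on $[-\pi,\pi]^d$, listing the sines and cosines by increasing frequency. For $k\ge2$ the $k$-th frequency has length at least $c_dk^{1/d}$. Integration by parts therefore bounds the $k$-th coefficient by $C'(d,\alpha)\nu k^{-4}$.

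Fix $\nu$ so that $C'(d,\alpha)\nu\le\varepsilon_0/4$. Then Lemma 8 applies to the functions $g_j$ on $X$ and gives a rich set $Q$.

Since $M\asymp L^d\asymp\Omega^\delta$, we can choose $C_1$ so that $\Omega\ge C_1n^{\alpha/d}$ implies
$$\nu L\ge\Lambda,\qquad M\ge32A_0(n+1).\tag{13}$$
Fix such an $\Omega$, and fix $\omega^0\in Q^-$. For $x\in X$, let
$$Y_x(\omega)=\Omega^{-1}\sum_j(\omega_j-\omega_j^0)(1+g_j(x)).$$
This is the change in interference at $x$ when $\omega^0$ is replaced by $\omega$. By (a), $|Y_x|\le t_0/4$ on the whole cube. By Lemma 8,
$$|Y_x|\le\frac{2\varepsilon_0}\Omega\ \text{ on }Q^-,\qquad\Big|Y_x-\frac1\Omega\Big|\le\frac{2\varepsilon_0}\Omega\ \text{ on }Q^+.\tag{14}$$

### 6.4 From the cube to stationary processes

For $t\in\mathbb R$, define
$$f_t(\omega)=\frac1M\sum_{x\in X}F(t+Y_x(\omega)).$$

**Lemma 9.** For almost every $t$, we have $\operatorname{dist}_{n+1}(f_t)\le5\,\mathcal E_n(F)$.

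*Proof.* If $t\notin[t_0/2,2t_1]$, then $f_t$ is constant, because $|Y_x|\le t_0/4$. So let $t\in[t_0/2,2t_1]$. Discarding a null set of $t$, we may assume that $F$ is continuous at the finitely many numbers $t+Y_x(\omega)$.

*Tuning the configuration.* To each anchor $x\in X$, attach an *observer* at $x-y$ and a dimer at $x+u_x\mathbf e$, where $u_x\in[s,u_*]$. Repeat these points $L\mathbb Z^d$-periodically.

The observer's receiver is at $x$. When $\omega=\omega^0$, its interference is $\psi(u_x)+J_x(u)$, where $J_x(u)$ is the contribution of the other anchors. The function $J_x$ is continuous in $u=(u_x)_{x\in X}$, and takes values in $[0,t_0/4]$ by (a). Since $t-J_x(u)\in[t_0/4,2t_1]$, the map
$$u\longmapsto\big(\psi^{-1}(t-J_x(u))\big)_{x\in X}$$
sends $[s,u_*]^X$ continuously into itself.

Take a fixed point, which exists by Brouwer's theorem. For every $\omega$, the observer attached to $x$ now has interference exactly $t+Y_x(\omega)$.

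*Making it stationary.* Given a probability law $\mu$ on the cube, construct a process as follows.

1. Sample $\omega$ from $\mu$ and form the periodic configuration.
2. Displace all points independently and uniformly in balls of radius $\sigma<s/4$, where $(|y|+s+2\sigma)^{-\alpha}>t_1$.
3. Apply an independent uniform shift in $[0,L)^d$.
4. If $y=o$, also apply an independent uniform orthogonal transformation. This does not change the Palm law of $I$.

The resulting process $\Phi_\mu$ is stationary, and is isotropic if $y=o$. Its points are at least $s/2$ apart. It satisfies (H) by (b). It has product densities of every order because of the displacements.

The mean number of points per period is
$$\bar N=3M+2\int|\omega|\,d\mu\in[3M,5M].$$
So the intensity $\bar N/L^d$ is bounded below independently of $n$ and $\Omega$.

*Matching the product densities.* By the Hahn–Banach theorem there are probability laws $\mu,\mu'$ that agree on all polynomials of degree at most $n+1$ and satisfy
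$$\int f_t\,d\mu-\int f_t\,d\mu'=2\operatorname{dist}_{n+1}(f_t).$$
Indeed, an extremal annihilating functional has $\ell^1$ norm $1$ and total mass $0$, so it has the form $(\mu-\mu')/2$.

The $k$-th factorial moment measure of the periodic configuration is a polynomial of degree at most $k$ in $\omega$, with measures as coefficients. Steps 2–4 act linearly on this measure. Hence $\Phi_\mu$ and $\Phi_{\mu'}$ have the same product densities up to order $n+1$, and the same $\bar N$.

*Comparing the Palm means.* The Palm mean of $F(I)$ is $1/\bar N$ times the expected sum of $F(\text{interference})$ over the points of one period. Every dimer point contributes the constant value of $F$ on $(t_1,\infty)$. These contributions are the same for $\mu$ and $\mu'$.

As $\sigma\to0$, the interference of each observer tends to $t+Y_x(\omega)$, uniformly over the displacements. The difference of the two Palm means therefore tends to
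$$\frac{2M}{\bar N}\operatorname{dist}_{n+1}(f_t)\ge\frac25\operatorname{dist}_{n+1}(f_t).$$
For every $\sigma$, that difference is at most $2\mathcal E_n(F)$. ∎

### 6.5 Completion of the proof

Let $G=D_\Omega F$. Then $G=F*\mathcal K$ for a kernel with $\|\mathcal K\|_{L^1}\le2\|V\|_{L^1}$. The functions $Y_x$ do not depend on $t$, so
$$\tilde f_t(\omega):=\frac1M\sum_{x\in X}G(t+Y_x(\omega))=\int\mathcal K(v)f_{t-v}(\omega)\,dv.$$
Since $\operatorname{dist}_{n+1}$ is a seminorm, Lemma 9 gives, for every $t$,
$$\operatorname{dist}_{n+1}(\tilde f_t)\le\varepsilon_1:=10\|V\|_{L^1}\,\mathcal E_n(F).$$

We have $\|\tilde f_t\|\le\|G\|$ and $\|G'\|\le2\Omega\|G\|$. By (14), on every edge of $Q$,
$$\big|\tilde f_t(\omega^+)-\tilde f_t(\omega^-)-\Delta_{1/\Omega}G(t)\big|\le8\varepsilon_0\|G\|.$$
Average over the edges, and apply Lemma 7 with $N=n+1$ and then (13):
$$|\Delta_{1/\Omega}G(t)|\le8\varepsilon_0\|G\|+2\varepsilon_1+\frac{8(n+1)}M(\|G\|+\varepsilon_1)\le\frac{\|G\|}{2A_0}+3\varepsilon_1.$$
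Taking the supremum over $t$ and using (11) gives $\|G\|\le6A_0\varepsilon_1$. This proves Theorem 4 with $C_0=60A_0\|V\|_{L^1}$. ∎

## 7. Proof of Corollary 5

**Part 1.** If $F\in\mathcal C^\beta$, Theorem 3 gives $\mathcal E_n(F)=O(n^{-\beta\alpha/d})$. Conversely, suppose this bound holds. For large $\Omega$, apply Theorem 4 with $n=\lfloor(\Omega/C_1)^\delta\rfloor$. It gives $\|D_\Omega F\|=O(\Omega^{-\beta})$, so $F\in\mathcal C^\beta$.

**Part 2.** Fix $t\in(0,|y|^{-\alpha})$. Let $\chi$ be smooth, compactly supported in that interval, and equal to $1$ near $t$. Put $F(v)=\chi(v)(t-v)_+^\beta$.

The Fourier transform of $v_+^\beta$ is smooth and nonzero away from the origin. By homogeneity,
$$\|D_\Omega(t-\cdot)_+^\beta\|=c_\beta\Omega^{-\beta},\qquad0<c_\beta<\infty.$$
The difference $(1-\chi)(t-\cdot)_+^\beta$ is smooth, with bounded derivatives of every order $N>\beta$. All moments of the kernel of $D_\Omega$ vanish, so this difference contributes $O(\Omega^{-N})$. Hence $\|D_\Omega F\|\asymp\Omega^{-\beta}$ for large $\Omega$. Theorems 3 and 4 now give the two bounds.

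**Part 3.** For $F=\mathbf 1_{(-\infty,t)}$, translation and scaling show that $\|D_\Omega F\|$ is a positive constant depending only on $V$. Apply Theorem 4 with $t_0=t_1=t$. ∎

## References

1. R. K. Ganti, F. Baccelli, J. G. Andrews, *Series expansion for interference in wireless networks*, arXiv:1101.3824.
2. B. Błaszczyszyn, *Factorial moment expansion for stochastic systems*, Stochastic Process. Appl. 56 (1995).
3. B. Błaszczyszyn, E. Merzbach, V. Schmidt, *A note on expansion for functionals of spatial marked point processes*, Statist. Probab. Lett. 36 (1997).
4. R. K. Ganti, J. G. Andrews, M. Haenggi, *High-SIR transmission capacity of wireless networks with general fading and node distribution*, arXiv:1010.1584.
5. M. A. Klatt, G. Last, L. Lotz, D. Yogeshwaran, *Invariant transports of stationary random measures: asymptotic variance, hyperuniformity, and examples*, arXiv:2506.05907.
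6. B. Błaszczyszyn, D. Yogeshwaran, J. E. Yukich, *Limit theory for Lipschitz-localized statistics in random geometric models*, arXiv:2605.28430.
7. R. Lachièze-Rey, *Hyperuniform random measures, transport and rigidity*, arXiv:2510.18392.
8. D. M. Kane, J. Nelson, D. P. Woodruff, *On the exact space complexity of sketching and streaming small norms*, SODA 2010.
9. I. Diakonikolas, D. M. Kane, J. Nelson, *Bounded independence fools degree-2 threshold functions*, arXiv:0911.3389.
10. A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016.
11. A. Bogdanov, Y. Ishai, E. Viola, C. Williamson, *Bounded indistinguishability and the complexity of recovering secrets*, CRYPTO 2016.
12. S. Aaronson, S. Ben-David, R. Kothari, S. Rao, A. Tal, *Degree vs. approximate degree and quantum implications of Huang's sensitivity theorem*, arXiv:2010.12629.
13. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
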